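\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage{algorithm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\eps}{\varepsilon}
\title{Asymptotically Tight Bounds for Online\\Temperature Minimization by Speed Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of minimizing the maximum temperature of a
processor that consumes power $s^\alpha$ at speed $s$ and cools according
to Newton's law. Jobs arrive online and must meet their deadlines. We
present a deterministic algorithm with competitive ratio at most
$e^\alpha+(e^{\alpha-1}-1)/(\alpha-1)$, and we prove a lower bound of
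$e^\alpha+e^{\alpha-1}/\alpha$ that also applies to randomized algorithms.
The optimal ratio is therefore $e^\alpha+(1+O(1/\alpha))\,e^{\alpha-1}/\alpha$.
The two bounds differ by less than $4.5\%$ for every $\alpha\ge1$, and both
equal $e+1$ for linear power. The bounds of Bansal, Kimbrel, and Pruhs, who
introduced the problem in 2004, are more than a factor $2^\alpha$ apart. For
$\alpha=3$, the upper bound falls from about $6830$ to $23.29$, against a
lower bound of $22.54$.
\end{abstract}

{\footnotesize\noindent\textbf{Keywords.} Scheduling; Online algorithms;
Speed scaling; Temperature; Competitive analysis\par}

\section{Introduction}\label{sec:introduction}

In online temperature minimization, a variable-speed processor has to
finish arriving jobs by their deadlines while staying as cool as possible.
The scheduler faces two dangers on different time scales. Over long
periods, it must work ahead, since postponed work may collide with jobs
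that are yet to come. Working ahead, however, keeps the processor warm. If
urgent jobs then arrive, their heat is added to the heat already present,
whereas an offline scheduler would have paused to cool down beforehand. A
good online algorithm must therefore control both its sustained speed and
the energy it spends in short bursts.

\citet{BKP} formulated this problem and showed that a constant competitive
ratio is possible for each fixed power exponent $\alpha$. Their guarantee
grows like $(2e)^\alpha$, while their work yields a lower bound of only
$e^\alpha$. We determine the optimal ratio up to a factor
$1+O(\alpha^{-2})$ by improving both bounds.

\subsection{Model and notation}\label{sec:model}

An input $I$ consists of jobs $1,\ldots,n$. Job $j$ has size $p_j>0$,
release time $r_j\ge0$, and deadline $d_j>r_j$. Its \emph{window} is
$[r_j,d_j]$. Jobs are numbered in order of arrival, and
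$[j]=\{1,\ldots,j\}$. For a set $A$ of jobs, $p(A)$ is their total size.
Preemption is allowed. A measurable speed function $s\ge0$ is
\emph{feasible} for $I$ if
\begin{equation}\label{eq:feasible}
\int_u^v s(t)\,dt\ \ge\sum_{j:\,[r_j,d_j]\subseteq[u,v]}p_j
\qquad\text{for all }0\le u<v.
\end{equation}
This condition is necessary for meeting all deadlines. It is classical
that, when it holds, the earliest-deadline-first rule (EDF) meets them
\citep{Horn,YDS}. We therefore identify a schedule with its speed function.

Fix an exponent $\alpha\ge1$ and a cooling rate $b>0$. The temperature,
measured above that of the environment, starts at zero and satisfies
$T'=s^\alpha-bT$. Thus
\begin{equation}\label{eq:temperature}
T_s(t)=\int_0^t e^{-b(t-\tau)}s(\tau)^\alpha\,d\tau,
\qquad
T_{\max}(s)=\sup_{t\ge0}T_s(t).
\end{equation}
The \emph{energy} spent in an interval is the integral of $s^\alpha$ over
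it. Let $\OPT(I)$ be the infimum of $T_{\max}(s)$ over all $s$ feasible for
$I$. Logarithms are natural, $x^+=\max\{x,0\}$, and $|Y|$ is the Lebesgue
measure of a set $Y$ of reals.

An online algorithm produces a feasible speed function whose value at time
$t$ depends only on the jobs released by time $t$ and, if the algorithm is
randomized, on its random choices. It is \emph{$c$-competitive} if
$\mathbb E[T_{\max}(s)]\le c\,\OPT(I)$ for every fixed input $I$.

We also treat the \emph{known-threshold} variant. Here the algorithm
receives a number $\Theta>0$ in advance, with the promise that some
feasible speed function has maximum temperature at most $\Theta$. It is
$c$-competitive if $\mathbb E[T_{\max}(s)]\le c\,\Theta$ whenever the
promise holds.

\subsection{Our results}\label{sec:results}

Define
\[
\mu_\alpha=\frac{e^{\alpha-1}}{\alpha},
\qquad
\rho_\alpha=\int_1^e y^{\alpha-2}\,dy.
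\]
Then $\rho_1=1$, and $\rho_\alpha=(e^{\alpha-1}-1)/(\alpha-1)$ for
$\alpha>1$. Let $c^*$ be the optimal competitive ratio, for either
deterministic or randomized algorithms. Theorems~\ref{thm:upper}
and~\ref{thm:lower} show that, for all $\alpha\ge1$ and $b>0$,
\[
e^\alpha+\mu_\alpha\ \le\ c^*\ \le\ e^\alpha+\rho_\alpha .
\]
The algorithm behind the upper bound is deterministic and uses neither
$\alpha$ nor $b$. With a known threshold, the optimal ratio lies between
$1+\mu_\alpha$ and $1+\rho_\alpha$. Table~\ref{tab:bounds} lists the values
for $\alpha=3$.

These bounds give the first two terms of $c^*$ as $\alpha\to\infty$. For
$\alpha=1$ they give the exact ratios $e+1$ and $2$. They do not give the
exact ratio for a fixed $\alpha>1$, but the relative gap for $c^*$ is
uniformly small. With $x=\alpha-1$, it equals
\[
\frac{\rho_\alpha-\mu_\alpha}{e^\alpha+\mu_\alpha}
=\frac{\int_0^x ue^{-u}\,du}{x(e+1+ex)}
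\le\frac{1}{3e\sqrt{2(e+1)}}<0.045,
\]
where we used $ue^{-u}\le\sqrt{u/(2e)}$ and $e+1+ex\ge2\sqrt{e(e+1)x}$.

\begin{table}[htbp]
\centering\small
\caption{Competitive ratios for maximum temperature when $\alpha=3$.}
\label{tab:bounds}
\begin{tabular}{@{}lcccc@{}}
\toprule
 & \multicolumn{2}{c}{No advance information}
 & \multicolumn{2}{c}{Known threshold}\\
\cmidrule(lr){2-3}\cmidrule(lr){4-5}
 & Lower bound & Upper bound & Lower bound & Upper bound\\
\midrule
Earlier work & $20.08$ & $6830$ & --- & $352$\\
This paper & $22.54$ & $23.29$ & $3.46$ & $4.20$\\
\bottomrule
\end{tabular}
\par\smallskip
{\footnotesize The first two earlier entries follow from \citet{BKP}, and
the last is due to \citet{Atkins}.}
\end{table}

Our algorithm is built on the averaging idea that \citet{ChenXiao} used for
makespan minimization on related machines. They have one fractional
schedule for each candidate makespan $y$. For a job that first fits at the
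value $z$, they average these schedules over $y\in[z,rz]$ with weight
proportional to $dy/y$. We let $y$ be a candidate speed, apply the average
to each infinitesimal part of a job, and execute the result online. The
main additional step is a lower bound on the optimal temperature in terms
of the parts that do not fit at the speed which the optimum can sustain
indefinitely. For the lower bound on $c^*$, the new point is that the costs
of the two time scales can be made to add up.

\subsection{Related work}\label{sec:related}

\paragraph{Energy and maximum speed.}
\citet{YDS} introduced speed scaling with deadlines and gave an offline
algorithm, known as YDS, that minimizes energy. \citet{BKP} proved that the
online algorithm Optimal Available is $\alpha^\alpha$-competitive for
energy. They also designed an algorithm, known as BKP, with energy ratio at
most $2(\alpha/(\alpha-1))^\alpha e^\alpha$. It is $e$-competitive for
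maximum speed, which they showed to be optimal. \citet{BCKP} improved the
energy ratio for small $\alpha$ and proved the lower bound $\mu_\alpha$ for
energy. Lemma~\ref{lem:response} below contains finite versions of these
two known lower bounds. We include proofs because we need the size of the
input to be independent of the algorithm.

\paragraph{Temperature.}
\citet{BKP} showed that YDS approximates the optimal temperature within a
constant factor, and that BKP has competitive ratio at most
\[
e^\alpha2^{\alpha+1}\Bigl(6\Bigl(\frac{\alpha}{\alpha-1}\Bigr)^{\alpha}+1\Bigr)
\]
for every cooling rate. Stretching time in their lower bound for maximum
speed gives a lower bound of $e^\alpha$ for temperature. \citet{Atkins}
obtained a ratio of at most $\frac{e}{e-1}(2+3e\alpha^\alpha)$ with a known
threshold. Their algorithm runs at a constant base speed and accelerates
when a deadline is in danger. Our known-threshold algorithm also uses a
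base speed.

\paragraph{Logarithmic averaging.}
Weights proportional to $1/y$ appear earlier in $e$-competitive algorithms
for hierarchical servers \citep{BFN} and for packing small vectors
\citep{ACFR}. \citet{ChenXiao} used their average as a comparison schedule
in the analysis of first fit, obtaining the ratio $4.858$ on related
machines. They also proved a lower bound of $e$ there. Like ours, their
construction rests on the inequality $e\log x\le x$.

\section{The deterministic algorithm}\label{sec:algorithm}

When a job arrives, the algorithm computes how much of it fails to fit at
each constant speed $y$, given the earlier jobs. These amounts determine
how the job is divided among virtual processors, one for each speed. The
real speed is then read off from the set of virtual processors that are
busy.

\subsection{A lower bound on the offline optimum}\label{sec:overflow}

For a set $S$ of jobs, let $f(S)$ be the measure of the union of their
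windows. At speed $y$, at most $yf(S)$ units of their work can be done in
time. For $y\ge0$ and $A\subseteq[n]$, define
\[
L_y(A)=\max_{S\subseteq A}\bigl(p(S)-yf(S)\bigr),
\qquad
\ell_j(y)=L_y([j])-L_y([j-1]).
\]
We call $\ell_j(y)$ the \emph{overflow} of job $j$ at speed $y$. It is
known when job $j$ arrives. The first lemma collects its properties. The
proof is the usual uncrossing argument behind the greedy algorithm for
polymatroids \citep{Edmonds}.

\begin{lemma}\label{lem:overflow}
The following statements hold.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item If $0\le y\le z$ and $A,B\subseteq[n]$, then
$L_y(A)+L_z(B)\le L_y(A\cup B)+L_z(A\cap B)$.
\item There is a step function $g_j\ge0$ of bounded support such that
$\ell_j(y)=\int_y^\infty g_j(z)\,dz$ for all $y\ge0$. Moreover,
$\ell_j(0)=p_j$.
\item For all $y\ge0$ and $A\subseteq[n]$, we have
$\sum_{j\in A}\ell_j(y)\ge L_y(A)$. In particular, if all windows of $A$
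lie in $[u,v]$, then
\begin{equation}\label{eq:fits}
\sum_{j\in A}\bigl(p_j-\ell_j(y)\bigr)\le y(v-u).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $S\subseteq A$ and $S'\subseteq B$ attain $L_y(A)$ and $L_z(B)$.
The function $f$ is non-decreasing and submodular, so
\[
\begin{aligned}
yf(S\cup S')+zf(S\cap S')
&\le y\bigl(f(S)+f(S')\bigr)+(z-y)f(S\cap S')\\
&\le yf(S)+zf(S').
\end{aligned}
\]
Also $p(S\cup S')+p(S\cap S')=p(S)+p(S')$. Using $S\cup S'$ in the
definition of $L_y(A\cup B)$ and $S\cap S'$ in that of $L_z(A\cap B)$
proves (i).

(ii) The function $\ell_j$ is continuous and piecewise linear with finitely
many pieces. It equals $p_j$ at zero. It vanishes for large $y$, because
$f(S)>0$ for nonempty $S$. Part (i) with $A=[j-1]$ and $B=[j]$ shows that
it is non-increasing. Take $g_j=-\ell_j'$.

(iii) Let $j\in A$. Applying (i) with $z=y$ to the sets $[j-1]$ and
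$A\cap[j]$ gives
\[
\ell_j(y)\ge L_y(A\cap[j])-L_y(A\cap[j-1]).
\]
The sum of the right-hand sides over $j\in A$ is $L_y(A)$. Finally,
$L_y(A)\ge p(A)-yf(A)$ yields \eqref{eq:fits}.
\end{proof}

One may think of $g_j(z)\,dz$ as the part of job $j$ that first fits at
speed $z$. A processor whose temperature is limited to $\Theta$ can run
forever at speed $\theta=(b\Theta)^{1/\alpha}$. Work that does not fit at
this speed forces its temperature to rise. The next lemma makes this
precise. It charges the heat of each job as late as the job's deadline,
which will allow us to ignore when the algorithm processes the job within
its window.

\begin{lemma}\label{lem:heat}
Suppose that some feasible speed function has maximum temperature at most
$\Theta>0$. Put $\theta=(b\Theta)^{1/\alpha}$ and
\begin{equation}\label{eq:excess}
X_j=\int_\theta^\infty\alpha z^{\alpha-1}g_j(z)\,dz .
\end{equation}
Then, for every $t\ge0$,
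\begin{equation}\label{eq:heat}
\sum_{j:\,r_j\le t}X_j\,e^{-b(t-d_j)^+}\le\Theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $s^*$ be the given speed function, and write $T^*=T_{s^*}$.

\emph{Step 1: locating the overflow.}
Let $S$ attain $L_\theta([n])$, so that $L_\theta(S)=L_\theta([n])$. Write
the union of its windows as a union of disjoint intervals
$J_k=[u_k,v_k]$, numbered from left to right. Let $S_k$ consist of the jobs
of $S$ whose windows lie in $J_k$. Since $f$ is additive across these
intervals, $L_z(S)=\sum_kL_z(S_k)$ for every $z$.

For $z\ge\theta$, Lemma~\ref{lem:overflow}(i) gives
$L_\theta(S)+L_z([n])\le L_\theta([n])+L_z(S)$. Hence $L_z([n])=L_z(S)$,
and
\[
\sum_{j=1}^n\ell_j(z)=L_z([n])=\sum_kL_z(S_k).
\]
All overflows are nonnegative, and Lemma~\ref{lem:overflow}(iii) applies to
each $S_k$. It follows that, for all $z\ge\theta$,
\begin{equation}\label{eq:local}
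\sum_{j\in S_k}\ell_j(z)=L_z(S_k)\ \text{ for every }k,
\qquad
\ell_j(z)=0\ \text{ for }j\notin S.
\end{equation}
In particular, $X_j=0$ for $j\notin S$. We also have
\begin{equation}\label{eq:tight}
L_\theta(S_k)=p(S_k)-\theta|J_k|.
\end{equation}
Indeed, the left-hand side is at least the right-hand side, and both sides
sum over $k$ to $L_\theta(S)$.

\emph{Step 2: the energy of one interval.}
Let $Z_k=\sum_{j\in S_k}X_j$. Integration by parts and \eqref{eq:local}
give
\[
Z_k=\alpha\theta^{\alpha-1}L_\theta(S_k)
+\alpha(\alpha-1)\int_\theta^\infty z^{\alpha-2}L_z(S_k)\,dz .
\]
By feasibility, the total size of any set of jobs is at most the integral
of $s^*$ over the union of their windows. Therefore
$L_z(S_k)\le\int_{J_k}(s^*-z)^+$. By \eqref{eq:tight}, we have the stronger
bound $L_\theta(S_k)\le\int_{J_k}(s^*-\theta)$ at $z=\theta$. For every
$w\ge0$,
\[
\alpha\theta^{\alpha-1}(w-\theta)
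+\alpha(\alpha-1)\int_\theta^\infty z^{\alpha-2}(w-z)^+\,dz
\le w^\alpha-\theta^\alpha .
\]
For $w\ge\theta$ this is Taylor's formula, with equality. For $w<\theta$
the integral vanishes and the inequality is convexity. We substitute
$w=s^*(\tau)$, integrate over $J_k$, and use $bT^*\le\theta^\alpha$ to get
\begin{equation}\label{eq:rise}
Z_k\le\int_{J_k}\bigl((s^*)^\alpha-\theta^\alpha\bigr)
\le\int_{J_k}\bigl((s^*)^\alpha-bT^*\bigr)
=T^*(v_k)-T^*(u_k).
\end{equation}

\emph{Step 3: adding the intervals.}
Formula \eqref{eq:temperature} implies
$T^*(u_{i+1})\ge e^{-b(u_{i+1}-v_i)}T^*(v_i)$. Using \eqref{eq:rise},
$u_i\le v_i$, and induction on $i$, we obtain
\[
T^*(u_i)\ge\sum_{k<i}Z_k\,e^{-b(u_i-v_k)} .
\]
If no interval $J_k$ starts by time $t$, the sum in \eqref{eq:heat} is
zero. Otherwise, let $i$ be the largest index with $u_i\le t$. A job
$j\in S_k$ with $r_j\le t$ has $k\le i$ and $d_j\le v_k$. The sum in
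\eqref{eq:heat} is thus at most
\[
Z_i+\sum_{k<i}Z_k\,e^{-b(t-v_k)}
\le Z_i+T^*(u_i)\le T^*(v_i)\le\Theta .\qedhere
\]
\end{proof}

\subsection{The speed rule and its implementation}\label{sec:rule}

The algorithm has one parameter, a base speed $\eta\ge0$. We take $\eta=0$
in the absence of advance information, and $\eta=(b\Theta)^{1/\alpha}$ when
a threshold $\Theta$ is known. For $y>\eta$, define
\begin{equation}\label{eq:share}
x_j(y)=\ell_j\bigl(\max\{\eta,y/e\}\bigr)-\ell_j(y)
=\int_\eta^\infty\mathbf 1_{\{z\le y\le ez\}}\,g_j(z)\,dz .
\end{equation}
In words, a part that first fits at speed $z>\eta$ is copied to all virtual
processors with speeds in $[z,ez]$.

\begin{algorithm}[htbp]
\caption{Logarithmic averaging of constant-speed schedules}
\label{alg:main}
\begin{enumerate}[label=\arabic*.,leftmargin=*,itemsep=3pt]
\item For each $y>\eta$, maintain a virtual processor that runs EDF at
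speed $y$. Call it \emph{busy} whenever it has unfinished work.
\item When job $j$ arrives, compute $\ell_j$. Give virtual processor $y$ a
job of size $x_j(y)$ with window $[r_j,d_j]$.
\item At time $t$, run EDF on the real jobs at speed
\[
s(t)=\eta+\bigl|\{y>\eta:\text{virtual processor $y$ is busy at time }t\}\bigr|.
\]
\end{enumerate}
\end{algorithm}

Step 3 is the average of \citet{ChenXiao} with $r=e$. A busy virtual
processor has speed $y$ and weight $dy/y$, so it contributes $dy$ to the
real speed.

As an illustration, let $\eta=0$ and take one job of size $1$ with window
$[0,1]$. Then $\ell_1(y)=(1-y)^+$. Virtual processors with $y\ge e$ receive
nothing, and one with $y<e$ is busy until time $\min\{1,1/y\}-1/e$. Hence
$s(t)=e/(1+et)$ until time $1-1/e$, at which point exactly one unit of work
has been done.

\paragraph{Computing the speed.}
The virtual processors need not be simulated one by one. If $j$ is the last
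job released by time $t$, then processor $y$ is busy exactly when
\begin{equation}\label{eq:busy}
\sum_{k=i}^{j}x_k(y)>y(t-r_i)\qquad\text{for some }i\le j.
\end{equation}
Both sides are piecewise linear in $y$, so the busy set is a finite union
of intervals. Condition \eqref{eq:busy} also shows that the set of busy
pairs $(y,t)$ is measurable.

For an efficient evaluation, let $s_i^{\mathrm{YDS}}$ be the YDS schedule
of the first $i$ jobs, which has at most $i$ distinct positive speeds. The
work it does at speeds above $y$ consists exactly of the jobs whose windows
lie in that part of the schedule. Hence
$L_y([i])=\int(s_i^{\mathrm{YDS}}-y)^+$. The sum in \eqref{eq:busy}
telescopes to four such functions and has $O(n)$ linear pieces. After one
YDS computation per arrival, $s(t)$ can therefore be found by merging
$O(n^2)$ intervals.

\section{Analysis of the deterministic algorithm}\label{sec:analysis}

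\begin{theorem}\label{thm:upper}
Let $\alpha\ge1$ and $b>0$. With $\eta=0$, Algorithm~\ref{alg:main} is
$(e^\alpha+\rho_\alpha)$-competitive. With a known threshold $\Theta$ and
$\eta=(b\Theta)^{1/\alpha}$, it is $(1+\rho_\alpha)$-competitive.
\end{theorem}

We begin by checking that all deadlines are met. We then split the virtual
processors at a suitable speed. The slow ones are charged as if they were
always busy. The fast ones receive only work that overflows at speed
$\theta$, so Lemma~\ref{lem:heat} controls their heat.

\subsection{Feasibility of the speed rule}

\begin{lemma}\label{lem:feasible}
Every virtual processor meets all its deadlines, and the speed function of
Algorithm~\ref{alg:main} is feasible.
\end{lemma}

\begin{proof}
Fix $[u,v]$, and let $A$ be the set of jobs whose windows it contains. By
\eqref{eq:share}, $0\le x_j(y)\le p_j-\ell_j(y)$. Hence \eqref{eq:fits}
gives $\sum_{j\in A}x_j(y)\le y(v-u)$. Since the interval is arbitrary, EDF
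meets all deadlines on virtual processor $y$.

Consequently, this processor is busy for at least $\sum_{j\in A}x_j(y)/y$
time units during $[u,v]$. The averaging preserves the size of the
overflow, since
\[
\int_\eta^\infty x_j(y)\,\frac{dy}{y}
=\int_\eta^\infty g_j(z)\int_z^{ez}\frac{dy}{y}\,dz
=\ell_j(\eta).
\]
Exchanging the integrals over $t$ and $y$, and applying \eqref{eq:fits} at
speed $\eta$, we conclude that
\[
\int_u^v s(t)\,dt\ge\eta(v-u)+\sum_{j\in A}\ell_j(\eta)\ge p(A).\qedhere
\]
\end{proof}

\subsection{The heat of the fast virtual processors}

\begin{lemma}\label{lem:fast}
Let $\Theta$ and $\theta$ be as in Lemma~\ref{lem:heat}. Suppose that
$\lambda\ge\eta$ and $\max\{\eta,\lambda/e\}\ge\theta$. Then the speed
function $s$ of Algorithm~\ref{alg:main} satisfies
\[
T_{\max}(s)\le\frac{\lambda^\alpha}{b}+\rho_\alpha\Theta .
\]
\end{lemma}

\begin{proof}
Let $Y(\tau)$ be the set of speeds $y>\lambda$ whose virtual processors are
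busy at time $\tau$. Then $s(\tau)\le\lambda+|Y(\tau)|$. The function
$\alpha y^{\alpha-1}$ is non-decreasing, so its integral over $Y(\tau)$ is
at least its integral over $[\lambda,\lambda+|Y(\tau)|]$. Thus
\begin{equation}\label{eq:power}
s(\tau)^\alpha\le\lambda^\alpha+\int_{Y(\tau)}\alpha y^{\alpha-1}\,dy .
\end{equation}

Fix $t\ge0$ and $y>\lambda$. By Lemma~\ref{lem:feasible}, virtual processor
$y$ spends $x_j(y)/y$ time units on job $j$, all within $[r_j,d_j]$. Hence
\[
\int_0^t e^{-b(t-\tau)}\mathbf 1_{\{y\in Y(\tau)\}}\,d\tau
\le\sum_{j:\,r_j\le t}\frac{x_j(y)}{y}\,e^{-b(t-d_j)^+}.
\]
Inserting \eqref{eq:power} into \eqref{eq:temperature} now gives
\begin{equation}\label{eq:alg-temp}
T_s(t)\le\frac{\lambda^\alpha}{b}
+\sum_{j:\,r_j\le t}e^{-b(t-d_j)^+}
\int_\lambda^\infty\alpha y^{\alpha-2}x_j(y)\,dy .
\end{equation}
For $y>\lambda$, only values $z\ge\max\{\eta,\lambda/e\}\ge\theta$
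contribute to \eqref{eq:share}. Therefore
\[
\int_\lambda^\infty\alpha y^{\alpha-2}x_j(y)\,dy
\le\int_\theta^\infty g_j(z)\int_z^{ez}\alpha y^{\alpha-2}\,dy\,dz
=\rho_\alpha X_j .
\]
By Lemma~\ref{lem:heat}, the sum in \eqref{eq:alg-temp} is at most
$\rho_\alpha\Theta$.
\end{proof}

\subsection{The competitive guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Feasibility is Lemma~\ref{lem:feasible}. Let $\eta=0$, take any
$\Theta>\OPT(I)$, and set $\theta=(b\Theta)^{1/\alpha}$.
Lemma~\ref{lem:fast} with $\lambda=e\theta$ gives
\[
T_{\max}(s)\le(e^\alpha+\rho_\alpha)\Theta .
\]
The function $s$ does not depend on $\Theta$, so we may let $\Theta$
decrease to $\OPT(I)$. With a known threshold we have $\eta=\theta$, and
the choice $\lambda=\theta$ gives $T_{\max}(s)\le(1+\rho_\alpha)\Theta$.
\end{proof}

\section{A randomized lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
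Let $\alpha\ge1$ and $b>0$. If a randomized online algorithm is
$c$-competitive, then $c\ge e^\alpha+\mu_\alpha$. If it is $c$-competitive
in the known-threshold variant, then $c\ge1+\mu_\alpha$.
\end{theorem}

The input has two stages. The first is very long and makes the algorithm
run at almost $e$ times the necessary speed until it is hot. The second is
very short and starts at that moment. It makes the algorithm spend almost
$\mu_\alpha$ times as much energy as an offline schedule. The offline
schedule pauses before the second stage, so it pays only the larger of its
two costs, while the algorithm pays their sum.

It suffices to consider deterministic algorithms. Given a $c$-competitive
randomized algorithm, replace its speed by $\bar s(t)=\mathbb E[s(t)]$.
This function depends only on the jobs released by time $t$, and it
satisfies the linear conditions \eqref{eq:feasible}. By Jensen's
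inequality,
$T_{\bar s}(t)\le\mathbb E[T_s(t)]\le\mathbb E[T_{\max}(s)]$. The resulting
deterministic algorithm is therefore $c$-competitive.

\subsection{The construction}

Both stages use the same family of inputs. Fix $h>0$, and put
\[
q=e^h,\qquad t_k=1-q^{-k}\quad(k\ge0).
\]
The input $H_n$ has $n$ jobs of size $1$ and deadline $1$, released at the
times $t_0,\ldots,t_{n-1}$.

A \emph{copy} of $H_n$ in the interval $[u,u+D]$ with \emph{intensity}
$\omega>0$ is obtained by mapping each time $t$ to $u+Dt$ and giving every
job size $\omega D$. Feasible speed functions for $H_n$ and for the copy
correspond to each other. Speeds are multiplied by $\omega$, and energies
by $\omega^\alpha D$.

\subsection{Offline schedules}

Define
\[
\sigma_n=\frac{q^n}{eh},
\qquad
E_n=\begin{cases}
\dfrac{\alpha}{\alpha-1}\cdot\dfrac{\sigma_n^{\alpha-1}}{h},&\alpha>1,\\[8pt]
n,&\alpha=1.
\end{cases}
\]
The sequence $E_n$ is increasing.

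\begin{lemma}\label{lem:offline}
The constant speed $\sigma_n$ on $[0,1]$ is feasible for $H_n$. There is
also a feasible speed function on $[0,1]$ with energy at most $E_n$.
\end{lemma}

\begin{proof}
Consider $s(t)=\min\{\sigma_n,1/(h(1-t))\}$ on $[0,1)$. It is enough to
check \eqref{eq:feasible} for the intervals $[t_i,1]$ with $0\le i<n$. Put
$x=q^{n-i}$. The interval contains $n-i=(\log x)/h$ jobs, and
\[
\int_{t_i}^1s(t)\,dt=
\begin{cases}
x/(eh),&x\le e,\\
(\log x)/h,&x>e.
\end{cases}
\]
Since $e\log x\le x$, the function $s$ is feasible. So is the constant
$\sigma_n\ge s$. For $\alpha>1$, the energy of $s$ is at most
\[
\int_0^\infty\min\Bigl\{\sigma_n,\frac1{hu}\Bigr\}^\alpha du=E_n .
\]
For $\alpha=1$, process job $k$ during $[t_{k-1},t_k]$, which uses energy
$n$ in total.
\end{proof}

\subsection{Analysis of online algorithms}

A \emph{response of length $N$} is a sequence $s_1,\ldots,s_N$ of speed
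functions on $[0,1]$ such that $s_n$ is feasible for $H_n$, and
$s_n=s_{n+1}$ on $[0,t_n)$ for $n<N$. Suppose that, after any fixed
history, a deterministic online algorithm is offered a copy of one of
$H_1,\ldots,H_N$ in a fixed interval and with a fixed intensity. Its $N$
possible speed functions on that interval, scaled back to $[0,1]$, form a
response. Work left over from the history only strengthens the constraints
\eqref{eq:feasible}.

\begin{lemma}\label{lem:response}
\leavevmode
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item For each $0<\kappa<e$ there are $h$ and $N$ with the following
property. Every response of length $N$ has an index $n$ such that the
average of $s_n$ over $[t_{n-1},t_n]$ or over $[t_n,1]$ exceeds
$\kappa\sigma_n$.
\item For each $0<\mu<\mu_\alpha$ there are $h$ and $N$ such that every
response of length $N$ has an index $n$ with $\int_0^1s_n^\alpha>\mu E_n$.
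\end{enumerate}
\end{lemma}

\begin{proof}
Given a response, put $a_k=\int_{t_{k-1}}^{t_k}s_k$ and
$\beta=\int_{t_N}^1s_N$. The function $s_n$ agrees with $s_k$ on
$[t_{k-1},t_k)$ whenever $n\ge k$. Feasibility of $s_N$ therefore gives
\begin{equation}\label{eq:work}
\sum_{k=1}^Na_k+\beta\ge N .
\end{equation}
Note that $t_k-t_{k-1}=(q-1)q^{-k}$ and $1-t_N=q^{-N}$.

(i) If a response has no such index, then $a_k\le\kappa(q-1)/(eh)$ for all
$k$, and $\beta\le\kappa/(eh)$. By \eqref{eq:work},
\[
1\le\frac{\kappa}{e}\cdot\frac{e^h-1+1/N}{h}.
\]
This is false if we first choose $h$ small and then $N$ large.

(ii) For $\alpha=1$, take $N=1$ and use $\int_0^1s_1\ge1>\mu E_1$. Let
$\alpha>1$, and put $\gamma=q^{1-\alpha}<1$, so that $E_n=E_0\gamma^{-n}$.
Suppose that $\int_0^1s_n^\alpha\le\mu E_n$ for every $n\le N$. Doing work
$a$ in time $\Lambda$ takes energy at least $a^\alpha\Lambda^{1-\alpha}$.
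Hence $\beta^\alpha\le\mu E_0$, and
\[
\sum_{k=1}^na_k^\alpha\gamma^{n-k}\le C:=\mu E_0(q-1)^{\alpha-1}
\qquad(1\le n\le N).
\]
Multiply these inequalities by $1-\gamma$ for $n<N$ and by $1$ for $n=N$,
and add them. Each $a_k^\alpha$ receives the coefficient
$(1-\gamma^{N-k})+\gamma^{N-k}=1$, so
\[
\sum_{k=1}^Na_k^\alpha\le C\bigl((1-\gamma)N+1\bigr).
\]
Together with \eqref{eq:work} and the power mean inequality, this gives
\begin{equation}\label{eq:contradiction}
1\le\Bigl(C\bigl(1-\gamma+\tfrac1N\bigr)\Bigr)^{1/\alpha}
+\frac{(\mu E_0)^{1/\alpha}}{N}.
\end{equation}
As $h\to0$,
\[
C(1-\gamma)=\frac{\mu}{\mu_\alpha}
\Bigl(\frac{e^h-1}{h}\Bigr)^{\alpha-1}
\frac{1-e^{-(\alpha-1)h}}{(\alpha-1)h}
\longrightarrow\frac{\mu}{\mu_\alpha}<1 .
\]
Fix $h$ with $C(1-\gamma)<1$. Then \eqref{eq:contradiction} is false for
large $N$. In both parts, the choice of $h$ and $N$ is independent of the
response.
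\end{proof}

\subsection{Combining the two stages}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\mathcal A$ be a deterministic $c$-competitive algorithm. We treat the
problem without advance information first. Fix $0<\eps<1$, and set
\[
\kappa=(1-\eps)e,\qquad\mu=(1-\eps)\mu_\alpha,\qquad\delta=\eps/b .
\]
Choose $G>0$ with $e^{-bG}\le1-(1+\eps)^{-\alpha}$, and put
\[
\Lambda_0=\max\Bigl\{\frac1{b\eps},\ \frac{(1+\eps)(G+\delta)}{\eps}\Bigr\}.
\]

\emph{The first stage.}
Take $h$ and $N$ from Lemma~\ref{lem:response}(i). Choose $D$ so large that
$D\min\{1,q-1\}q^{-N}\ge\Lambda_0$. Apply the lemma to the behavior of
$\mathcal A$ on the copies of $H_1,\ldots,H_N$ in $[0,D]$ with intensity
$1$. The first stage is the copy of $H_n$ for the resulting index $n$.
Write
\[
\sigma=\sigma_n,\qquad\Theta_0=\sigma^\alpha/b,\qquad
\Theta_1=(1+\eps)^\alpha\Theta_0 .
\]
We will use only the following two properties of this stage.
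\begin{enumerate}[label=(\alph*),leftmargin=*]
\item All its jobs have deadline $D$ and windows of length at least
$\Lambda_0$, and the constant speed $\sigma$ is feasible for them.
\item The average speed of $\mathcal A$ is at least $\kappa\sigma$ on an
interval $J$ of length at least $\Lambda_0$, which begins no earlier than
the last release.
\end{enumerate}
Let $s$ and $T$ be the speed and temperature of $\mathcal A$. Jensen's
inequality and $s^\alpha=T'+bT$ give
\[
|J|(\kappa\sigma)^\alpha\le\int_Js^\alpha\le(1+b|J|)\max_{t\in J}T(t).
\]
Since $1/|J|\le b\eps$, there is a time $t^*\in J$ with
\begin{equation}\label{eq:hot}
T(t^*)\ge\frac{\kappa^\alpha\Theta_0}{1+\eps}.
\end{equation}
Jobs released at or after $t^*$ do not affect this value.

\emph{The second stage.}
Take $h'$ and $N'$ from Lemma~\ref{lem:response}(ii), and let $H'_i$ and
$E'_i$ denote the inputs and energy bounds for the parameter $h'$. Divide
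$[t^*,t^*+\delta]$ into $M=\lceil E'_{N'}/(\eps E'_1)\rceil$ slots of equal
length. Define $\omega$ by $\omega^\alpha(\delta/M)E'_{N'}=\eps\Theta_0$.
By Lemma~\ref{lem:offline}, a copy of $H'_i$ in one slot with intensity
$\omega$ can be processed within that slot using energy at most
\[
B_i=\eps\Theta_0\,E'_i/E'_{N'} .
\]
We call $B_i$ the \emph{budget} of the copy. For $1\le i\le N'$, it lies
between $\Theta_0/M$ and $\eps\Theta_0$.

Fill the slots from left to right. Given the jobs chosen so far,
Lemma~\ref{lem:response}(ii) supplies an index $i\le N'$ such that a copy
of $H'_i$ makes $\mathcal A$ spend more than $\mu B_i$ energy in the next
slot. Append that copy. Stop as soon as the total budget reaches
$(1-\eps)\Theta_0$. This happens within $M$ slots, and the total budget is
then at most $\Theta_0$. Later slots do not change the energy spent in
earlier ones. By \eqref{eq:temperature} and \eqref{eq:hot}, the temperature
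of $\mathcal A$ on the complete input satisfies
\begin{equation}\label{eq:online-final}
T(t^*+\delta)\ge e^{-\eps}
\Bigl(\frac{\kappa^\alpha}{1+\eps}+(1-\eps)\mu\Bigr)\Theta_0 .
\end{equation}

\emph{The offline schedule.}
Process the first stage at speed $(1+\eps)\sigma$ during
$[0,D]\setminus[t^*-G,t^*+\delta]$. In a window of length
$\Lambda\ge\Lambda_0$, this provides capacity at least
\[
(1+\eps)\sigma(\Lambda-G-\delta)\ge\sigma\Lambda,
\]
which suffices by (a). Process each copy of the second stage in its own
slot and within its budget.

At speeds up to $(1+\eps)\sigma$, a temperature that is at most $\Theta_1$
remains at most $\Theta_1$. The pause lowers it to at most
$e^{-bG}\Theta_1$ at time $t^*$; if $t^*<G$, it is still zero at that time.
The second stage adds at most $\Theta_0$, and
$e^{-bG}\Theta_1+\Theta_0\le\Theta_1$ by the choice of $G$. This schedule
therefore has maximum temperature at most $\Theta_1$. Comparing with
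\eqref{eq:online-final} gives
\begin{equation}\label{eq:ratio}
c\ge\frac{e^{-\eps}}{(1+\eps)^\alpha}
\Bigl(\frac{\kappa^\alpha}{1+\eps}+(1-\eps)\mu\Bigr).
\end{equation}
Letting $\eps\to0$ proves $c\ge e^\alpha+\mu_\alpha$.

\emph{Known threshold.}
Announce the threshold $(1+\eps)^\alpha/b$. Let the first stage be one job
of size $D=\Lambda_0$ with window $[0,D]$. Properties (a) and (b) hold with
$\sigma=\kappa=1$ and $J=[0,D]$, and the announced threshold is $\Theta_1$.
Construct the second stage as before. Every input considered in that
construction has total budget at most $\Theta_0$, so the offline schedule
above shows that it keeps the promise. Hence \eqref{eq:ratio} holds with
$\kappa=1$, and letting $\eps\to0$ proves $c\ge1+\mu_\alpha$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For every positive cooling rate, the optimal competitive ratio for maximum
temperature is $e^\alpha+(1+O(1/\alpha))\,e^{\alpha-1}/\alpha$. A single
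deterministic algorithm achieves this without knowing the cooling rate or
the power exponent. For linear power the ratio is exactly $e+1$. Its exact
value for a fixed $\alpha>1$ remains open, within a relative margin of less
than $4.5\%$.

\end{document}
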